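\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=0.9in]{geometry}
\newtheorem{theorem}{Theorem}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\TeV}{\mathrm{TeV}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}

\title{\Large\bf Semi-leptonic $B$-physics anomalies:\\[0.2cm]
dispersive limits on the $U(2)^n$ EFT of a strongly coupled sector}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Fits of $R_{D^{(*)}}$ based on a $U(2)^n$ flavor symmetry either assume a power counting for the four-quark operators or drop them by invoking a vector leptoquark. We show that a strongly coupled sector does not have this freedom. We assume that forward amplitudes have Regge intercepts below one and that there are no resonances with fermion number two, as expected in planar theories of composite vector leptoquarks. We then prove
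$(C_{qq}^{(1)}+C_{qq}^{(3)})\,C_{\ell\ell}\ge (C_{\ell q}^{(3)})^2$
along every direction in quark flavor space. The inequality is sharp, and holds for any number, spin, mass and CP phases of the resonances. With minimal $U(2)_q$ breaking, two of these directions are probed by $\epsilon_K$ and by CP violation in charm mixing. This gives a closed-form upper limit on $R_{D^{(*)}}$ that no flavor alignment can relax. For representative inputs it is about half of the present excess, unless some resonances carry first-generation flavor.
\end{abstract}

\section{Introduction}

Of the hints of Lepton Flavor Universality violation in semi-leptonic $B$ decays, only those in $b\to c\tau\bar\nu$ survive. Normalised to the Standard Model (SM), the 2025 world averages are\footnote{We use $R(D)=0.358(24)$ and $R(D^*)=0.281(11)$, with SM values $0.296(4)$ and $0.254(5)$~\cite{HFLAV}. Preliminary 2026 results lower the tension to about $2\sigma$~\cite{Shi}. The inequalities derived here do not depend on these numbers.}
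\begin{equation}
R_D^{\tau/\ell}=1.21\pm0.08~,\qquad R_{D^*}^{\tau/\ell}=1.11\pm0.05~.
\end{equation}
If New Physics (NP) multiplies the SM amplitude by $1+\delta$, these correspond to $\delta=0.10\pm0.04$ and $\delta=0.05\pm0.02$. We take $\delta=0.06$ as reference value.

Bordone, Isidori and Trifinopoulos~\cite{BIT} studied such effects in an Effective Field Theory (EFT) with a $U(2)^n$ flavor symmetry~\cite{U2a,U2b}, having strongly interacting completions in mind. They found agreement with low-energy data at the price of two $10\%$ tunings: an alignment in flavor space, and a cancellation in $\tau$ decays. This conclusion rests on a postulated power counting. Relative to the semi-leptonic operators, the four-lepton ones are weighted by a free factor $r_{q\ell}$ and the four-quark ones by $1/r_{q\ell}$.

Later work has moved away from this postulate. The exchange of a $U_1$ vector leptoquark generates no four-quark operator at tree level~\cite{BIPS}, and a larger mixing between the second and third generations removes the tuning in $\tau$ decays~\cite{guide}. The most recent fits keep only semi-leptonic operators~\cite{ABIPS,AB}. It is known that a composite leptoquark comes with neutral partners~\cite{BMS,BT,Baker}, and that $K$ or $D$ mixing constrain specific leptoquark models~\cite{Cabibbo,MTV,Crosas}. However, those analyses involve a few states of low spin, with model-dependent masses and couplings. They leave open whether a strong sector could suppress meson mixing through a hierarchy of masses, through phases, or through cancellations among many resonances.

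Our aim is to settle this question for the class of theories defined in Section~\ref{sec:dyn}. We obtain two results.
\begin{enumerate}
\item The product of the four-quark and four-lepton coefficients is at least the square of the semi-leptonic one (Theorem~\ref{th:1}). The scaling postulated in Ref.~\cite{BIT} is therefore the most favourable one allowed, and leptoquark dominance is impossible.
\item The quantity $\delta$ obeys an upper bound set by $K$ and $D$ mixing (Theorem~\ref{th:2}). It holds for any power counting and any alignment, and it is attained in an explicit model. It contains a single term that can relax it, which we identify.
\end{enumerate}

The tool is the forward sum rule for dimension-six four-fermion operators~\cite{AJO,GuWang,RR1,AGS,RR2}, written as a matrix inequality as in Ref.~\cite{ZZ}. Its consequences for the signs and flavor structure of the coefficients have recently been surveyed in Ref.~\cite{BPS}. In that literature vector exchange is an obstacle, since it produces a boundary term. We use the classical fact that this term is absent for a Reggeized vector~\cite{DHS}, and apply positivity to superpositions of quark pairs and lepton pairs. To our knowledge, neither the resulting inequality nor the bound on $R_{D^{(*)}}$ has appeared before. The idea of combining $K$ and $D$ mixing to eliminate an alignment goes back to Ref.~\cite{BGNP}.

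Section~\ref{sec:setup} defines the EFT and the assumptions, and Section~\ref{sec:obs} collects the observables. The two theorems are proved and applied in Section~\ref{sec:cons}. The group theory and a converse statement are given in the Appendices.

\section{Setup}
\label{sec:setup}

For a unit vector $\ket w$ in quark flavor space we write $q_w=\langle w|q\rangle$ for the corresponding left-handed doublet. The down and up mass eigenstates define two orthonormal bases, with $\langle u_k|d_i\rangle=V_{ki}$. We set $V_{tb}=\cos\theta$, so that $\sin\theta\approx0.042$.

As in Ref.~\cite{BIT}, $U(2)_q$ is broken by one spurion $V_Q\propto(V_{td}^*,V_{ts}^*)$, and light-quark Yukawa couplings are neglected. The $U(2)_q$ singlet and the combination $V_Q^\dagger Q$ then span the plane containing $\ket b$ and $\ket t$. Let $q_0$ be the doublet orthogonal to this plane; it is mostly of the first generation. Its phase rotations form an unbroken group $U(1)_0$.

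This is the only flavor symmetry we shall use. The direction of the singlet inside the plane, the number of spurion insertions and the phases of the coefficients are all arbitrary.

Two vectors in the plane play a special role:
\begin{equation}
q_K=\frac{V_{td}\,q_d+V_{ts}\,q_s}{\sin\theta}~,\qquad
q_D=\frac{V_{ub}^*\,q_u+V_{cb}^*\,q_c}{\sin\theta}~.
\label{eq:KD}
\end{equation}
They are orthogonal to $q_b$ and $q_t$, respectively. From $q_t=\cos\theta\,q_b+\sin\theta\,q_K$ and $q_b=\cos\theta\,q_t+\sin\theta\,q_D$ we get
\begin{equation}
\ket D=\sin\theta\,\ket b-\cos\theta\,\ket K~.
\label{eq:triangle}
\end{equation}

\subsection{The basis of effective operators}

Denoting by $\ell$ the third-generation lepton doublet, the left-handed operators of interest are
\begin{align}
-\mathcal L_{\rm NP}={}&c_\ell\,(\bar\ell\gamma^\mu\ell)^2
+y_{pr}\,(\bar q_p\gamma^\mu q_r)(\bar\ell\gamma_\mu\ell)
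+z_{pr}\,(\bar q_p\gamma^\mu\sigma^a q_r)(\bar\ell\gamma_\mu\sigma^a\ell)\nonumber\\
&+c^{(1)}_{prp'r'}(\bar q_p\gamma^\mu q_r)(\bar q_{p'}\gamma_\mu q_{r'})
+c^{(3)}_{prp'r'}(\bar q_p\gamma^\mu\sigma^a q_r)(\bar q_{p'}\gamma_\mu\sigma^a q_{r'})~.
\label{eq:L}
\end{align}
The coefficients $c_\ell$, $y$, $z$, $c^{(1)}$, $c^{(3)}$ are minus the Warsaw-basis coefficients $C_{\ell\ell}$, $C_{\ell q}^{(1)}$, $C_{\ell q}^{(3)}$, $C_{qq}^{(1)}$, $C_{qq}^{(3)}$. Other operators may be present as well.

We write $z(w)=\bra wz\ket w$, and likewise for $y$. We write $c^{(1,3)}(w)$ for the coefficients of the terms with four fields $q_w$. Finally, we define
\begin{equation}
c_q(w)=c^{(1)}(w)+c^{(3)}(w)~,\qquad n=\tfrac12(y+z)~.
\end{equation}

\subsection{Dynamical assumptions}
\label{sec:dyn}

We match at the NP scale, switching off the SM gauge and Yukawa couplings and dropping loops of the massless fermions. In a large-$N$ theory this is the leading order in $1/N$. Let $\psi$ denote any of the fields $q$ and $\ell$. Besides unitarity and crossing, we assume the following.
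\begin{itemize}
\item[A1.] \emph{No subtraction.} At zero momentum transfer, the helicity-conserving two-body amplitudes divided by $s$ are analytic off the real axis and vanish at large $|s|$.
\item[A2.] \emph{No states with fermion number two.} At this order the $\psi\psi$ channels have no absorptive part.
\end{itemize}
Nothing is assumed about the spectrum in the $\psi\bar\psi$ channels.

An exchanged trajectory $\alpha(t)$ contributes $s^{\alpha(0)-1}$ to the functions in A1. An elementary vector has $\alpha=1$ and violates the assumption. A composite vector lies instead on a rising trajectory that reaches $\alpha=1$ at $t=M^2>0$, so that $\alpha(0)<1$, as for the $\rho$ meson. This is the standard hypothesis for large-$N$ mesons~\cite{AR}. We adopt it, and do not claim to derive it.

Assumption A2 is a property of planar diagrams. Suppose that each $\psi$ couples linearly to a meson $S^\dagger\Psi$, made of a fermion and a scalar in the fundamental of $SU(N)$, as in Ref.~\cite{FPC}. Going around the constituent loop, a $\psi$ vertex turns $S$ into $\Psi$ and a $\bar\psi$ vertex turns it back. The external $\psi$ and $\bar\psi$ therefore alternate. A planar diagram has cuts only in the channels of adjacent legs, so it has none in $\psi\psi$.

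Suppose further that $\Psi$ carries colour or lepton number, while $S$ carries weak isospin. Then the quark and the lepton must exchange their isospin, which gives
\begin{equation}
y=z~.
\label{eq:U1}
\end{equation}
This is the $U_1$ pattern, for which $b\to s\nu\bar\nu$ is unaffected. We give results both with and without Eq.~(\ref{eq:U1}).

\section{Observables}
\label{sec:obs}

\subsection{Semi-leptonic $b\to c$ transitions}

The charged-current Lagrangian is $-(2/v^2)V_{cb}(1+\delta)(\bar c_L\gamma^\mu b_L)(\bar\tau_L\gamma_\mu\nu_L)$, with $v=246$~GeV and $V_{cb}\,\delta=v^2\bra cz\ket b$. By $U(1)_0$ invariance, $z\ket b$ is a combination of $\ket D$ and $\ket t$. Since $\langle c|t\rangle=0$ and $\langle c|D\rangle=V_{cb}/\sin\theta$, we have
\begin{equation}
\delta=\frac{v^2}{\sin\theta}\,\bra Dz\ket b~.
\label{eq:delta}
\end{equation}

\subsection{$\Delta F=2$ processes}

We normalise the NP contributions to $K$ and $D$ mixing as
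\begin{equation}
\mathcal H_{\rm NP}=C_K\,(V_{td}^*V_{ts})^2(\bar d_L\gamma^\mu s_L)^2+C_D\,(V_{ub}V_{cb}^*)^2(\bar u_L\gamma^\mu c_L)^2+{\rm h.c.}
\end{equation}
To compute $C_K$ we use the basis $(q_b,q_K,q_0)$, with $q_0=(V_{td}^*q_s-V_{ts}^*q_d)/\sin\theta$. Let $d_K$ and $d_0$ be the lower components. The most general $U(1)_0$-invariant interaction of these two fields is
\begin{align}
-\mathcal L\supset{}&c_q(K)(\bar d_K\gamma^\mu d_K)^2+c_q(0)(\bar d_0\gamma^\mu d_0)^2\nonumber\\
&+e_1(\bar d_K\gamma^\mu d_K)(\bar d_0\gamma_\mu d_0)+e_2(\bar d_K\gamma^\mu d_0)(\bar d_0\gamma_\mu d_K)~.
\end{align}
The four operators contain $(V_{td}^*V_{ts})^2(\bar d_L\gamma^\mu s_L)^2/\sin^4\theta$ with signs $+,+,-,-$. The up sector works in the same way in the basis $(q_t,q_D,q_0)$. Setting $e=e_1+e_2$ in each case,
\begin{equation}
C_w+Z_w=\frac{c_q(w)+c_q(0)}{\sin^4\theta}~,\qquad Z_w\equiv\frac{e(w)}{\sin^4\theta}~,\qquad w=K,D~.
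\label{eq:CZ}
\end{equation}
Thus $C_K$ and $C_D$ are real, as is known for minimal $U(2)$ breaking~\cite{U2b}, and the CKM factors fix the CP phases. What matters for us is that each term on the right of Eq.~(\ref{eq:CZ}) is a forward elastic amplitude.

The numerical limits below are leading-order estimates for a matching scale of about 2~TeV. They include QCD running and neglect electroweak mixing from other operators.

In the $K$ system, the SM top box corresponds to $C_K=G_F^2m_W^2S_0(x_t)/4\pi^2=0.052~\TeV^{-2}$ and gives about $70\%$ of $|\epsilon_K|$~\cite{BBL}. With a factor $0.92$ for the running down to $m_t$, NP raises $|\epsilon_K|$ by a fraction $12.4~\TeV^2\times C_K$. We allow this fraction to reach $30\%$. This is over three times the SM uncertainty quoted in Ref.~\cite{BGS}, and is meant to cover the spread in $|V_{cb}|$.

In the $D$ system,
\begin{equation}
x_{12}\,|\sin\phi_2^M|=\frac{2f_D^2m_DB_D\,\eta}{3\Gamma_D}\,|V_{ub}V_{cb}|^2\sin2\gamma\;|C_D|\approx3.8\times10^{-4}~\TeV^2\times|C_D|~.
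\label{eq:phiM}
\end{equation}
Here $f_D=212$~MeV, $B_D(3~{\rm GeV})=0.76$~\cite{ETM}, the running factor is $\eta=0.74$, and $|V_{ub}V_{cb}|=1.55\times10^{-4}$. LHCb finds $\gamma\approx63^\circ$, $x_{12}\approx4.2\times10^{-3}$ and $\phi_2^M=4^{+11}_{-10}$~mrad~\cite{LHCb}, so we require $|\phi_2^M|<26$~mrad. The two limits are then
\begin{equation}
C_K<0.024~\TeV^{-2}~,\qquad C_D<0.3~\TeV^{-2}~.
\label{eq:limits}
\end{equation}

\subsection{Flavor-conserving processes}
\label{sec:fc}

Two more quantities enter our bound. The first is
\begin{equation}
Y=v^2\,n(b)~,\qquad \mathcal L_{\rm NP}\supset-\frac{2Y}{v^2}(\bar b_L\gamma^\mu b_L)(\bar\tau_L\gamma_\mu\tau_L)~.
\end{equation}
It is limited by $pp\to\tau\bar\tau$~\cite{FGK,Aebischer}. For $y=z$ it also controls the top loop in $\tau$ decays~\cite{FPP}, which caused the second tuning of Ref.~\cite{BIT}. We consider $Y\le0.02$ and $Y\le0.03$. These correspond to contact scales of 1.2 and 1.0~TeV, representative of the di-tau limits. Since such limits are less certain at strong coupling, we also give results with $Y$ left free.

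The second quantity is $c_\ell$. The contact amplitude for $\tau_L\tau_L$ scattering has a $J=0$ partial wave $-c_\ell\,s/4\pi$, whose modulus reaches $1/2$ at
\begin{equation}
E_*=(2\pi/c_\ell)^{1/2}~.
\end{equation}
If the new states are heavier than about 1.5~TeV, we therefore expect $c_\ell\lesssim3~\TeV^{-2}$. This estimate only guides our choice of numerical values and is not used in the proofs.

\section{Consistency of the EFT construction}
\label{sec:cons}

\subsection{The sum rule}

Let the indices $i,j,k,l$ run over all components of $q$ and $\ell$, and write Eq.~(\ref{eq:L}) as
\begin{equation}
\mathcal L_{\rm NP}=-\tfrac14R_{kl,ij}\,(\bar\psi_k\gamma^\mu\psi_i)(\bar\psi_l\gamma_\mu\psi_j)~.
\end{equation}
By the Fierz identity, $R$ can be taken symmetric in $i\leftrightarrow j$ and in $k\leftrightarrow l$.

Consider the process $i\,\bar l\to k\,\bar j$ at zero momentum transfer between $i$ and $k$. We write its amplitude as $T=2sF(s)$, so that $F(0)=R_{kl,ij}$. The crossed process $ij\to kl$ has amplitude $-2sF(-s)$. The initial and final states differ only in their internal labels. Unitarity therefore makes $\sigma=(T-T^\dagger)/2is$ a positive semi-definite matrix in these labels, with the total cross sections on its diagonal.

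Applying Cauchy's theorem to $F(s)/s$ and using A1,
\begin{equation}
R_{kl,ij}=\frac1{2\pi}\int_0^\infty\frac{ds}{s}\left[\sigma_{i\bar l\to k\bar j}(s)-\sigma_{ij\to kl}(s)\right].
\label{eq:sumrule}
\end{equation}
The second term vanishes by A2. Hence, for every matrix $\Xi$,
\begin{equation}
G[\Xi]\equiv\sum\Xi^*_{kj}\,R_{kl,ij}\,\Xi_{il}\ge0~.
\label{eq:G}
\end{equation}

The semi-leptonic coefficient appears twice in $G$. It is a diagonal entry for $q\bar\ell\to q\bar\ell$, where it is given by a sum over leptoquarks. It is also an off-diagonal entry for $q\bar q\to\ell\bar\ell$, where it is given by a sum over colourless states. In the second case the leptoquarks are exchanged in the $t$ channel, and A1 says that they leave no boundary term. The two sums are thus equal, rather than being two contributions to be added. The colourless states alone must reproduce the whole amplitude, and they necessarily contribute also to $q\bar q\to q\bar q$.

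\subsection{Constraints on the power counting}

\begin{theorem}
\label{th:1}
Assume A1 and A2. Then $c_\ell\ge0$, and the flavor matrices $y-z$ and $y+3z$ are positive semi-definite. For every unit flavor vector $w$ one has $c_q(w)\ge0$ and
\begin{equation}
z(w)^2\le c_q(w)\,c_\ell~,\qquad n(w)^2\le\tfrac83\,c_q(w)\,c_\ell~.
\label{eq:main}
\end{equation}
\end{theorem}

\begin{proof}
We decompose $G$ under colour and isospin, as detailed in Appendix~\ref{app:A}. On the $q\bar\ell$ states it equals $y-z$ for isotriplets and $y+3z$ for isosinglets. This proves the statement about the two matrices.

Now fix $w$ and drop it from the notation. The colour-octet isotriplet $q\bar q$ states give
\begin{equation}
c^{(1)}-c^{(3)}\ge0~.
\label{eq:octet}
\end{equation}
The colour-singlet $q\bar q$ states mix with $\ell\bar\ell$. The isotriplet and isosinglet blocks of $G/2$ are
\begin{equation}
\begin{pmatrix}A&\sqrt3\,z\\ \sqrt3\,z&c_\ell\end{pmatrix}\succeq0~,\qquad
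\begin{pmatrix}B&\sqrt3\,y\\ \sqrt3\,y&3c_\ell\end{pmatrix}\succeq0~,
\label{eq:blocks}
\end{equation}
where $A=c^{(1)}+5c^{(3)}$ and $B=7c^{(1)}+3c^{(3)}$. The diagonal entries give $c_\ell\ge0$ and $8c_q=A+B\ge0$. The determinants give $3z^2\le Ac_\ell$ and $y^2\le Bc_\ell$.

By Eq.~(\ref{eq:octet}),
\begin{equation}
A=3c_q-2\big(c^{(1)}-c^{(3)}\big)\le3c_q~,
\end{equation}
which proves the first inequality in Eq.~(\ref{eq:main}). The second follows from the Cauchy--Schwarz inequality:
\begin{equation}
4n^2\le c_\ell\Big(\sqrt{A/3}+\sqrt B\Big)^2\le\tfrac43\,(A+B)\,c_\ell=\tfrac{32}3\,c_q\,c_\ell~.\qedhere
\end{equation}
\end{proof}

The linear conditions are of the type already known for vector-dominated completions~\cite{RR1,AGS,RR2,BPS}. The new information is in Eq.~(\ref{eq:main}). If $c_\ell=r_{q\ell}\,|z|$, it requires $c_q\ge|z|/r_{q\ell}$. This is the scaling of Ref.~\cite{BIT}, now obtained as a lower limit with a definite sign and coefficient.

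For comparison, an elementary $U_1$ gives $c_qc_\ell=0$, and an elementary triplet $W'$~\cite{GIM} gives $c_qc_\ell=z^2/4$. At equal $z$ and $c_\ell$, a composite leptoquark thus comes with a four-quark operator at least four times larger than that of a $W'$.

\subsection{Upper bound on $R_{D^{(*)}}$}

The quantity $e(w)$ in Eq.~(\ref{eq:CZ}) is the diagonal entry of $R$ for $q_w$ and $q_0$ with equal colour and isospin. Equation~(\ref{eq:sumrule}) then gives
\begin{equation}
Z_w=\frac1{2\pi\sin^4\theta}\int_0^\infty\frac{ds}s\,\sigma(q_w\bar q_0\to{\rm new~states})\ge0~.
\label{eq:Z}
\end{equation}
The final states are charged under $U(1)_0$. Therefore $Z_K=Z_D=0$ if no new particle carries this charge. This is the case when the NP sector couples to the quark doublets only through the third generation and the spurion, which is the hypothesis of Ref.~\cite{AB}.

\begin{theorem}
\label{th:2}
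Assume A1, A2 and $U(1)_0$ invariance. Let $k=1$ if $y=z$, and $k=\sqrt{8/3}$ otherwise. Define
\begin{equation}
X_D=k\,v^2\sqrt{c_\ell\,(C_D+Z_D)}~,\qquad X_K=k\,v^2\cos^2\!\theta\,\sqrt{c_\ell\,(C_K+Z_K)}~.
\end{equation}
Then the arguments of the square roots are non-negative, and
\begin{equation}
|\delta|\le\min\Big\{\sqrt{X_DY}~,\;\;Y+\sqrt{X_KY}~,\;\;X_D+\sqrt{X_DX_K}\Big\}~.
\label{eq:bound}
\end{equation}
\end{theorem}

\begin{proof}
By Theorem~\ref{th:1}, the matrices $P_+=n+z=(y+3z)/2$ and $P_-=n-z=(y-z)/2$ are positive semi-definite. So is $n=(P_++P_-)/2$, and $\|w\|=v\bra wn\ket w^{1/2}$ is a seminorm. Writing $z=(P_+-P_-)/2$ and using the Cauchy--Schwarz inequality twice,
\begin{equation}
|\bra Dz\ket b|\le\tfrac12\sum_\pm\sqrt{P_\pm(D)\,P_\pm(b)}\le\sqrt{n(D)\,n(b)}~.
\end{equation}
Set
\begin{equation}
p=\|b\|=\sqrt Y~,\qquad r=\frac{\|D\|}{\sin\theta}~,\qquad m=\frac{\cos\theta\,\|K\|}{\sin\theta}~.
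\end{equation}
Equation~(\ref{eq:delta}) then gives $|\delta|\le p\,r$. The triangle inequality applied to Eq.~(\ref{eq:triangle}) gives $|r-p|\le m$.

Since $c_q(0)\ge0$, Eq.~(\ref{eq:CZ}) implies $0\le c_q(w)\le\sin^4\theta\,(C_w+Z_w)$ for $w=K,D$. Theorem~\ref{th:1} gives $n(w)\le k\sqrt{c_q(w)c_\ell}$, where for $y=z$ we use $n=z$. Hence $r^2\le X_D$ and $m^2\le X_K$. The three entries of Eq.~(\ref{eq:bound}) follow from
\begin{equation}
p\,r\le p\sqrt{X_D}~,\qquad p\,r\le p\,(p+m)~,\qquad p\,r\le r\,(r+m)~.\qedhere
\end{equation}
\end{proof}

No resonance mass appears in Eq.~(\ref{eq:bound}). We have also not used $B_s$ mixing. That amplitude is an off-diagonal entry of $G$, so it can be reduced by alignment or by cancellations. For $Z_w=0$ the $K$ and $D$ amplitudes are instead sums of non-negative terms, and adding resonances can only increase them.

\subsection{Saturation of the bounds}
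\label{sec:sat}

Consider Dirac fermions $\Psi^A$, with $A=1,\dots,4$, and a complex scalar isodoublet $S$. All have the same mass and come in $N$ copies. We couple them through $\bar\psi_A\,S^\dagger\Psi^A_R+{\rm h.c.}$, where $\psi^{1,2,3}$ are the colours of one combination of quark doublets and $\psi^4\propto\ell$.

At one loop the four-fermion amplitude is the usual box~\cite{Arnan}. It satisfies A2 by the argument of Section~\ref{sec:dyn}, and A1 because $F(s)$ falls as $1/s$ up to logarithms. Its index structure is fixed by the two constituent lines, and its sign by Eq.~(\ref{eq:sumrule}). Absorbing the positive overall coefficient in $\psi$, we get
\begin{equation}
\mathcal L_{\rm NP}=-(\bar\psi_A\gamma^\mu\psi^B)(\bar\psi_B\gamma_\mu\psi^A)~,\qquad
\psi^{1,2,3}=\langle\nu|q\rangle~,\qquad\psi^4=c_\ell^{1/4}\,\ell~.
\label{eq:box}
\end{equation}
Isospin is contracted within each bracket, and $\ket\nu$ is an unnormalised flavor vector. A Fierz transformation gives
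\begin{equation}
y=z=\sqrt{c_\ell}\;\ket\nu\bra\nu~,\qquad c^{(1)}(w)=c^{(3)}(w)=\tfrac12|\langle w|\nu\rangle|^4~.
\end{equation}
Thus $z(w)^2=c_q(w)c_\ell$ for all $w$, and the first inequality in Eq.~(\ref{eq:main}) cannot be improved.

Now take $\ket\nu\propto\ket b-\varepsilon\sin\theta\ket K$, with $\varepsilon$ real. This is the flavor ansatz of Ref.~\cite{AB}. We find $Z_w=0$ and
\begin{equation}
\delta=Y(1+\varepsilon\cos\theta)~,\qquad X_D=Y(1+\varepsilon\cos\theta)^2~,\qquad X_K=Y\varepsilon^2\cos^2\theta~.
\end{equation}
Suppose we are given $c_\ell$ and upper limits $p_0^2$, $r_0^2$, $m_0^2$ on $Y$, $X_D$, $X_K$. Choose
\begin{equation}
p=\min(p_0,\,r_0+m_0)~,\qquad r=\min(r_0,\,p+m_0)~,
\end{equation}
and set $Y=p^2$ and $\varepsilon\cos\theta=r/p-1$. All three limits are respected, and
\begin{equation}
\delta=\min\{p_0r_0,\;p_0(p_0+m_0),\;r_0(r_0+m_0)\}~.
\end{equation}
For $y=z$ and $Z_w=0$, Eq.~(\ref{eq:bound}) is therefore the best possible bound from these inputs. Further observables could of course exclude the saturating point.

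\subsection{Numerical implications}

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|c|ccc|ccc}
$c_\ell$&$E_*$&\multicolumn{3}{c|}{$y=z$}&\multicolumn{3}{c}{general $y$}\\
$[\TeV^{-2}]$&$[\TeV]$&$Y\le0.02$&$Y\le0.03$&any $Y$&$Y\le0.02$&$Y\le0.03$&any $Y$\\\hline
1&2.5&0.026&0.032&0.051&0.033&0.040&0.083\\
3&1.4&0.034&0.042&0.088&0.043&0.053&0.14\\
10&0.8&0.044&0.056&0.16&0.051&0.068&0.26
\end{tabular}
\caption{Upper limits on $|\delta|$ from Eqs.~(\ref{eq:bound}) and~(\ref{eq:limits}), when no new state is charged under $U(1)_0$. The reference value suggested by the data is $\delta=0.06$.}
\label{tab}
\end{table}

For $Z_w=0$ and $y=z$, Eq.~(\ref{eq:limits}) gives $X_K<0.0094\sqrt{c_\ell}$ and $X_D<0.033\sqrt{c_\ell}$, with $c_\ell$ in $\TeV^{-2}$. The resulting limits are listed in Table~\ref{tab}. For $Y\le0.02$ and $c_\ell\le3~\TeV^{-2}$, the enhancement of $R_{D^{(*)}}$ cannot exceed $7\%$, or $9\%$ for general $y$. The reference value corresponds to $12\%$.

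The dependence of these limits on $c_\ell$ is only a fourth root, so closing the gap is costly. For $\delta=0.06$ and $Y\le0.02$, the second entry of Eq.~(\ref{eq:bound}) requires $X_K\ge0.08$, that is
\begin{equation}
k^2\,c_\ell\,(C_K+Z_K)\gtrsim1.7~\TeV^{-4}~.
\label{eq:need}
\end{equation}
With $Z_K=0$ this means $c_\ell\gtrsim70~\TeV^{-2}$ for $y=z$, and $c_\ell\gtrsim27~\TeV^{-2}$ in general. The corresponding scales are $E_*\lesssim0.3$ and $0.5$~TeV.

The benchmark of Ref.~\cite{BIT} has $\delta\approx Y\approx0.18$ and $r_{q\ell}\approx1$, hence $c_\ell\approx3~\TeV^{-2}$. For $y=z$ it needs $C_D+Z_D\gtrsim3~\TeV^{-2}$, ten times the present limit on $C_D$. The alignment that protects $B_s$ mixing does not help here.

\subsection{Resonances with light-quark flavor}
\label{sec:light}

Under our assumptions, the only way to avoid these conclusions is $Z_w\ne0$. For $y=z$ and $c_\ell=3~\TeV^{-2}$, Eq.~(\ref{eq:need}) requires $Z_K$ to cancel the right-hand side of Eq.~(\ref{eq:CZ}) to about $4\%$ or better. Such a cancellation can follow from a symmetry, so the term $Z_w$ cannot be removed from Theorem~\ref{th:2}.

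To see this, give the scalar $S$ of Section~\ref{sec:sat} a flavor index $f=0,K,b$, contracted like isospin. Take
\begin{equation}
\psi^{1,2,3}_f=\xi_f\,q_f~,\qquad\psi^4_f=\mu_f\,\ell~,\qquad\xi_0=\xi_K~,\qquad\mu_0=0~,
\end{equation}
with real parameters. The quark couplings now preserve $U(2)_q$, which is broken only by the lepton coupling $\mu_K$. This is the flavor structure used in Refs.~\cite{BT,Cabibbo}.

Equation~(\ref{eq:box}) gives $c_q(K)=c_q(0)=\xi_K^4$ and $e(K)=2\xi_K^4$, and altogether
\begin{equation}
C_K=0~,\qquad C_D=(\xi_b^2-\xi_K^2)^2~,\qquad c_\ell=(\mu_b^2+\mu_K^2)^2~,\qquad Y=v^2\xi_b^2\mu_b^2~.
\end{equation}
We still have $\delta=Y(1+\varepsilon\cos\theta)$, now with $\varepsilon\sin\theta=-\xi_K\mu_K/(\xi_b\mu_b)$.

For example, take $c_\ell=3~\TeV^{-2}$, $Y=0.02$, $\mu_K/\mu_b=-1/2$ and $\xi_K/\xi_b=0.17$. Then $\delta\approx0.06$ and $C_D\approx0.05~\TeV^{-2}$, in agreement with Eq.~(\ref{eq:limits}). We do not claim that this is a complete model. It assumes down alignment, and $B_s$ mixing reappears at the next order through lepton loops~\cite{Cabibbo}.

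\section{Conclusions}

We have asked which part of the $U(2)^n$ EFT for $R_{D^{(*)}}$ can arise from a strongly coupled sector with composite vector leptoquarks. Under assumptions A1 and A2, the semi-leptonic operator cannot appear alone: it obeys $z^2\le c_qc_\ell$ along every flavor direction. This replaces the power counting of Ref.~\cite{BIT} by a sharp inequality, and it excludes the purely semi-leptonic limit used in later fits. Combined with minimal $U(2)_q$ breaking, it gives the bound in Eq.~(\ref{eq:bound}), which is independent of the alignment, the phases and the spectrum.

The scope of these results is set by the assumptions. Gauge models with an elementary $U_1$ violate A1, and scalar leptoquarks with fermion number two violate A2. Neither is covered. The theorems hold at the leading order defined in Section~\ref{sec:dyn}; we expect relative corrections of order $1/N$, but have not bounded them. We have also not constrained the scalar $b\to c\tau\bar\nu$ operator, which mostly affects $R_D$.

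Within this class of theories, three consequences can be tested.
\begin{itemize}
\item[I.] \underline{CP violation in meson mixing.} If $Z_w=0$, the NP contribution to $|\epsilon_K|$ cannot be negative, and any $\delta\ne0$ implies a new phase in charm mixing. For $y=z$, $Y\le0.02$ and $c_\ell\le3~\TeV^{-2}$, even $\delta=0.03$ requires a contribution of at least about $17$~mrad to $|\phi_2^M|$. This is close to the current sensitivity.
\item[II.] \underline{$K\to\pi\nu\bar\nu$.} If the NP sector does not couple to $q_0$, the condition $y(K)\ge z(K)$ makes the semi-leptonic contribution interfere constructively with the SM. The destructive branch highlighted in Ref.~\cite{AB} cannot be obtained.
\item[III.] \underline{Flavored resonances.} A value of $\delta$ above the limits in Table~\ref{tab} would show that the strong sector contains states with first-generation flavor. Couplings to the third generation and to the spurion would not be enough.
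\end{itemize}

\appendix
\section{Colour and isospin decomposition}
\label{app:A}

In Eq.~(\ref{eq:G}), the identity tensor $\delta_{ki}\delta_{lj}$ gives $\Tr\,\Xi^\dagger\Xi$, and the exchange tensor $\delta_{kj}\delta_{li}$ gives $|\Tr\,\Xi|^2$. For an index taking $d$ values, the exchange tensor therefore contributes $d$ on the normalised singlet and $0$ on the adjoint. We call $P_c$ and $P_I$ the exchange tensors for colour and isospin, and use $\sigma^a\otimes\sigma^a=2P_I-1$.

\paragraph{Four leptons.} Here $R=2c_\ell(1+P_I)$. Thus $G=2c_\ell$ on the isotriplet and $G=6c_\ell$ on the isosinglet.

\paragraph{Four quarks of flavor $w$.} Symmetrising Eq.~(\ref{eq:L}) gives
\begin{equation}
R=\alpha\,(1+P_cP_I)+\beta\,(P_c+P_I)~,\qquad\alpha=2\big(c^{(1)}-c^{(3)}\big)~,\qquad\beta=4c^{(3)}~.
\end{equation}
The eigenvalues of $G$ on the $q\bar q$ states are
\begin{align}
(\mathbf 8,\mathbf 3):&\quad\alpha=2\big(c^{(1)}-c^{(3)}\big)~,&(\mathbf 8,\mathbf 1):&\quad\alpha+2\beta=2\big(c^{(1)}+3c^{(3)}\big)~,\nonumber\\
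(\mathbf 1,\mathbf 3):&\quad\alpha+3\beta=2A~,&(\mathbf 1,\mathbf 1):&\quad7\alpha+5\beta=2B~.
\end{align}

\paragraph{Two quarks and two leptons.} If $i,k$ are quarks and $j,l$ are leptons, $R$ is the identity in colour times $(y-z)+2zP_I$. On the $q\bar\ell$ states this gives $y-z$ for the isotriplet and $y+3z$ for the isosinglet.

For the entries $q\bar q\to\ell\bar\ell$, the indices $i,l$ are quarks and $j,k$ are leptons. Using $R_{kl,ij}=R_{lk,ij}$, the two isospin tensors are interchanged, and we get $2z+(y-z)P_I$. The colour delta now contracts the two quarks, and gives $\sqrt3$ on the normalised singlet. The entries are therefore $2\sqrt3\,z$ for the isotriplet and $2\sqrt3\,y$ for the isosinglet. This completes the derivation of Eq.~(\ref{eq:blocks}).

\section{Amplitudes realising the allowed region}
\label{app:B}

Equation~(\ref{eq:G}) is the only restriction on $R$ that follows from A1, A2, crossing and the positivity of two-body partial waves. To show this, let $R$ be any tensor satisfying it. Multiply the contact amplitude by
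\begin{equation}
f(t,u)=\frac{M^4}{(M^2-t)(M^2-u)}~,
\end{equation}
where $t$ and $u$ are the invariants of the two $\psi\bar\psi$ channels. Functions of this form are familiar from Ref.~\cite{CHVD}.

The result is crossing symmetric and has no singularity in the $\psi\psi$ channel. At $t=0$ the function $f$ vanishes for large $|u|$, and vice versa. So A1 and A2 hold.

At $u=M^2$ we have $t=-M^2(1-x)/2$, where $x$ is the cosine of the scattering angle. Including the helicity factor, the absorptive part is a positive multiple of $G\,(1+x)/(3-x)$. We project it on $d^J_{11}=\frac12(1+x)P^{(0,2)}_{h}(x)$, with $h=J-1$. Rodrigues' formula and $h$ integrations by parts give
\begin{equation}
\int_{-1}^1dx\,\frac{(1+x)^2P_h^{(0,2)}(x)}{3-x}=\frac1{2^h}\int_{-1}^1dx\,\frac{(1-x)^h(1+x)^{h+2}}{(3-x)^{h+1}}>0~.
\end{equation}
Each partial wave therefore has a positive semi-definite absorptive part. This amplitude has all spins at a single mass, and we do not claim that it comes from a field theory. The sharpness of our two main bounds rests instead on the Lagrangian of Section~\ref{sec:sat}.

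\end{document}
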